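\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Smith's conjecture for hinged plates: disk minimality for all physical Poisson ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that among hinged plates of given area, the disk alone has the least first Steklov eigenvalue, provided the Poisson ratio $\sigma$ lies in $(-1,2/3]$. This range contains every isotropic elastic material, and the plate need not be convex or simply connected. Smith conjectured the inequality for $\sigma=1$, where Kuttler showed it to be false. It fails already for $\sigma\ge0.964$. The proof compares the Hessian of the deflection with that of a paraboloid, and uses the total curvature of the level curves together with their length. In three dimensions the ball is the unique minimizer for $-1/2<\sigma\le1/3$. As a consequence of the planar theorem, the classical eigenvalue ($\sigma=1$) of a convex domain is at least $5/6$ of that of the disk with the same area.
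\end{abstract}

\section{Introduction and main results}

Which hinged plate of given area offers the least resistance to rotation of its edge? The resistance is the first Steklov eigenvalue of the plate, meaning the least ratio of the bending energy to the integral of the squared slope along the boundary. Smith~\cite{Smith} conjectured that the answer is the disk. His energy was $\int(\Delta u)^2$, and for that energy Kuttler~\cite{Kuttler} found a square that does better. But $\int(\Delta u)^2$ is the Kirchhoff bending energy only when the Poisson ratio $\sigma$ equals $1$, whereas an isotropic material has $-1<\sigma\le1/2$. We show that the disk is optimal throughout the physical range, and somewhat beyond.

Talenti's level set method~\cite{Talenti76} does not suffice here, because it controls the total flux through the boundary and we must bound the $L^2$ norm of the flux density. We instead add to the energy a divergence that is nonlinear in $u$ and $\nabla u$, following the calibration method recently developed for clamped plates~\cite{TangZhang,Suragan,DSZ}. What remains is bounded below by multiples of the length and the total curvature of the level curves of $|u|$, and for both quantities the circle is extremal.

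\subsection*{Definitions}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain (open and connected), with outward normal $\nu$. Denote by $\Omega^*$ a ball of the same volume, and by $R$ its radius. The bending energy of $u\in H^2(\Omega)\cap H_0^1(\Omega)$ is
\[
 E_\sigma(u)=\int_\Omega\big((1-\sigma)|D^2u|^2+\sigma(\Delta u)^2\big)\,dx,
 \qquad -\frac1{n-1}<\sigma\le1,
\]
where $|\cdot|$ is the Frobenius norm. The first Steklov eigenvalue is
\begin{equation}\label{eq:mu}
 \mu_\sigma(\Omega)=\inf\frac{E_\sigma(u)}{\int_{\partial\Omega}u_\nu^2\,dS},
\end{equation}
with the infimum taken over those $u\in H^2\cap H_0^1$ for which the denominator is positive. If there are none, put $\mu_\sigma(\Omega)=\infty$. Dilation gives $\mu_\sigma(t\Omega)=\mu_\sigma(\Omega)/t$.

On a smooth domain one has \cite[Chapter~3]{Grisvard}
\begin{equation}\label{eq:reilly}
 E_\sigma(u)=\int_\Omega(\Delta u)^2\,dx-(1-\sigma)\int_{\partial\Omega}H u_\nu^2\,dS,
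\end{equation}
where $H$ is the sum of the principal curvatures. Thus the eigenvalue problem is
\[
 \Delta^2u=0\quad\text{in }\Omega,\qquad
 u=0,\quad \Delta u-(1-\sigma)Hu_\nu=\mu u_\nu\quad\text{on }\partial\Omega .
\]

\subsection*{Disk minimality for $\sigma\le2/3$}

\begin{theorem}[Disk minimality]\label{thm:disk}
If $\Omega\subset\R^2$ is a bounded Lipschitz domain and $-1<\sigma\le2/3$, then
\begin{equation}\label{eq:main}
 \mu_\sigma(\Omega)\ge\mu_\sigma(\Omega^*)=\frac{1+\sigma}{R}.
\end{equation}
Equality holds if and only if $\Omega$ is a disk.
\end{theorem}

The inequality is proved in Section~\ref{sec:planar} and the equality statement in Section~\ref{sec:equality}. At $\sigma=0$ the theorem is the sharp trace inequality
\begin{equation}\label{eq:trace}
 \int_{\partial\Omega}u_\nu^2\,dS\le R\int_\Omega|D^2u|^2\,dx,
 \qquad u\in H^2(\Omega)\cap H_0^1(\Omega).
\end{equation}
Since $|\partial\Omega|\ge2\pi R$, the theorem also gives $\mu_\sigma(\Omega)\ge2\pi(1+\sigma)/|\partial\Omega|$. Hence the disk is the minimizer at given perimeter too.

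Some upper restriction on $\sigma$ is necessary, as Kuttler's example shows.

\begin{proposition}[Failure near $\sigma=1$]\label{prop:square}
If $\Omega$ is a square and $0.964\le\sigma\le1$, then $\mu_\sigma(\Omega)<\mu_\sigma(\Omega^*)$.
\end{proposition}

The ratio $E_\sigma/(1+\sigma)$ decreases with $\sigma$, by formula \eqref{eq:split} below. So there is a critical Poisson ratio $\sigma_*$ such that \eqref{eq:main} holds for all planar domains precisely when $\sigma\le\sigma_*$. Our results give $2/3\le\sigma_*<0.964$. We have not determined its exact value.

\paragraph{Remark (plates with an elastically restrained edge).}
A hinged plate with edge springs of stiffness $\beta$ has lowest vibration eigenvalue
\[
 \Lambda(\Omega,\beta)=\inf_{0\ne u\in H^2\cap H_0^1}
 \frac{E_\sigma(u)+\beta\int_{\partial\Omega}u_\nu^2\,dS}{\int_\Omega u^2\,dx}.
\]
The plate loses stability when $\beta$ decreases to $-\mu_\sigma(\Omega)$. Theorem~\ref{thm:disk} says that the disk is the first to do so. Equivalently, it is the Faber--Krahn inequality $\Lambda(\Omega,\beta)\ge\Lambda(\Omega^*,\beta)$ at the critical stiffness $\beta=-(1+\sigma)/R$. We do not treat that inequality for other values of $\beta$.

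\subsection*{Ball minimality in three dimensions}

\begin{theorem}[Ball minimality]\label{thm:ball}
If $\Omega\subset\R^3$ is a bounded Lipschitz domain and $-1/2<\sigma\le1/3$, then
\[
 \mu_\sigma(\Omega)\ge\mu_\sigma(\Omega^*)=\frac{1+2\sigma}{R}.
\]
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

See Sections~\ref{sec:three} and~\ref{sec:equality} for the proof. In particular \eqref{eq:trace} holds in $\R^3$. Our argument stops at $n=3$, for a reason explained in Section~\ref{sec:three}, and we leave \eqref{eq:trace} open for $n\ge4$.

\subsection*{The classical eigenvalue of a convex domain}

Although \eqref{eq:main} is false at $\sigma=1$, among convex domains it cannot fail by much.

\begin{corollary}[Convex domains, $\sigma=1$]\label{cor:convex}
If $\Omega\subset\R^2$ is a bounded convex domain, then
\[
 \mu_1(\Omega)\ge\frac5{3R}=\frac56\,\mu_1(\Omega^*).
\]
Consequently every harmonic function $h\in C^2(\overline\Omega)$ satisfies
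\[
 \int_\Omega h^2\,dx\le\frac{3R}5\int_{\partial\Omega}h^2\,dS .
\]
\end{corollary}

Section~\ref{sec:convex} proves the corollary and Proposition~\ref{prop:square}. Together the two proofs place the infimum of $R\mu_1$ over convex planar domains between $5/3$ and $1.964$.

The earlier lower bounds known to us come from Payne's estimate $\mu_1\ge1/\max|\nabla\tau|$, where $\tau$ is the torsion function \cite{Payne}. The classical gradient bound for convex domains then gives $R\mu_1\ge\sqrt2$. Hoskins and Steinerberger \cite{HS} slightly improved that gradient bound, and their numerical example indicates that this route cannot yield more than about $1.58$.

\subsection*{Prior work on Smith's conjecture}

The eigenvalue $\mu_1$ is the best constant in Fichera's $L^2$ estimate for harmonic functions~\cite{Fichera}. After refuting Smith's conjecture, Kuttler~\cite{Kuttler} proposed a perimeter constraint in place of the area. Ferrero, Gazzola and Weth~\cite{FGW} sharpened his computation for the square. Bucur, Ferrero and Gazzola~\cite{BFG} disproved the perimeter conjecture by means of annuli with small holes. Attention then turned to convex domains, where Bucur and Gazzola~\cite{BG} studied existence of minimizers and Antunes and Gazzola~\cite{AG} carried out a numerical search. All these results concern $\sigma=1$.

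Steklov problems with the full Hessian or a general Poisson ratio were studied by Ferrero and Lamberti~\cite{FL} and by Lamberti and Provenzano~\cite{LP}. Buoso and Kennedy~\cite{BK} introduced the Robin bilaplacian, whose family includes $\Lambda(\Omega,\beta)$, and showed that balls are critical shapes. Lotoreichik~\cite{Lotoreichik} points out that an isoperimetric inequality for its lowest eigenvalue on bounded domains was still missing. We know of no earlier proof that the disk minimizes $\mu_\sigma$ for any value of $\sigma$.

Several ideas in the proof are borrowed. Matching the quotient $|\nabla u|/|u|$ with that of the ball solution, and adding a homogeneous divergence term, is due to Tang and Zhang~\cite{TangZhang} for the buckling problem. It was developed by Suragan~\cite{Suragan}, Dai, Sun and Zhang~\cite{DSZ} and Mortazavi~\cite{Mortazavi}, and the last two papers also rest on two-point inequalities like our Lemma~\ref{lem:twopoint}. Those authors symmetrize a function of $u$ and $\nabla u$. We keep the level sets of $|u|$ and use their total curvature, which entered symmetrization arguments in Talenti's work on Monge--Amp\`ere equations~\cite{Talenti81}. Choosing multipliers according to the volume of a level set follows Bossel's method, as presented by Bucur and Daners~\cite{BD}.

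\section{Reduction to a single energy}\label{sec:reduction}

From now on $n\in\{2,3\}$. For a symmetric matrix $M$, let $M^\circ=M-(\tr M)I/n$ and define
\[
 W(M)=\frac{(\tr M)^2}{n}+\frac{n-1}5\,|M^\circ|^2 .
\]
With $\lambda=1+(n-1)\sigma>0$, the energy splits as
\begin{equation}\label{eq:split}
 \frac{E_\sigma(u)}{\lambda}=\int_\Omega\Big(\frac{(\Delta u)^2}n+\frac{1-\sigma}{\lambda}\,|(D^2u)^\circ|^2\Big)dx .
\end{equation}
The coefficient $(1-\sigma)/\lambda$ is at least $(n-1)/5$ exactly when $\sigma\le2/3$ in the plane and $\sigma\le1/3$ in space. In these ranges
\[
 \mu_\sigma(\Omega)\ge\lambda\,m(\Omega),\qquad\text{where}\quad
 m(\Omega)=\inf\frac{\int_\Omega W(D^2u)\,dx}{\int_{\partial\Omega}u_\nu^2\,dS}.
\]
The trial function $R^2-|x|^2$ shows that $\mu_\sigma(\Omega^*)\le\lambda/R$. Hence Theorems~\ref{thm:disk} and~\ref{thm:ball} follow once we prove that
\begin{equation}\label{eq:goal}
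 m(\Omega)\ge1/R,\qquad\text{with equality only if $\Omega$ is a ball.}
\end{equation}

\begin{lemma}[A regular minimizer]\label{lem:minimizer}
If $m(\Omega)<\infty$, then the infimum is attained by a function $u$ that is real analytic in $\Omega$, continuous on $\overline\Omega$ and zero on $\partial\Omega$. Its level sets and its critical set have measure zero.
\end{lemma}

\begin{proof}
We have $W(M)\ge|M|^2/5$. On $H^2\cap H_0^1$, Poincar\'e's inequality and $\int|\nabla u|^2=-\int u\Delta u$ show that $\int W(D^2u)$ is the square of an equivalent Hilbert norm. The trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is compact, and so a minimizer $u$ exists. Variations in $C_c^\infty(\Omega)$ give $\Delta^2u=0$, whence $u$ is analytic. Since $n\le3$, Sobolev embedding gives continuity up to the boundary. The last assertion holds because $u$ is analytic and nonconstant on the connected set $\Omega$.
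\end{proof}

The next estimate is the only place where the constant $5$ in $W$ is used.

\begin{lemma}[Tangential trace]\label{lem:matrix}
If $M$ is symmetric, $e$ is a unit vector and $\kappa=\tr M-Me\cdot e$, then $W(M)\ge\kappa^2/3$.
\end{lemma}

\begin{proof}
Put $\xi=\tr M$ and $\eta=nM^\circ e\cdot e$, so that $n\kappa=(n-1)\xi-\eta$. Since $M^\circ$ has trace zero, $|M^\circ|^2\ge\eta^2/(n(n-1))$. Thus $nW(M)\ge\xi^2+\eta^2/5$, and Cauchy--Schwarz gives
\[
 n^2\kappa^2\le\big((n-1)^2+5\big)\,nW(M).
\]
Finally, $(n-1)^2+5=3n$ for $n=2,3$.
\end{proof}

\section{Comparison with paraboloids}\label{sec:pointwise}

This section proves a pointwise lower bound for $W(D^2v)$, up to a divergence, that is exact for the multiples of $1-|x|^2$.

For $y\ge0$ write $w=\sqrt{1+y^2}$ and $\ell=\arsinh y$, and define
\begin{equation}\label{eq:functions}
 A=1+w,\qquad g=w-\frac\ell y,\qquad
 b=2(y+\ell)-(n-1)\frac{Ag}y,\qquad c=nA^2-(n-1)Ag .
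\end{equation}
At $y=0$ these are understood by continuity, so that $g(0)=b(0)=0$. To see where $A$ comes from, take $v=1-|x|^2$ and $y=|\nabla v|/v$. Then $|x|=y/A(y)$ and $D^2v=-vA(y)I$.

\begin{lemma}[Signs]\label{lem:signs}
For $y>0$ we have $0<g<A$ and
\begin{equation}\label{eq:signs}
 0\le g'\le\tfrac43A',\qquad b'>(3-n)g',\qquad c'=yb'+(n-1)Ag' .
\end{equation}
In particular $g,b,c$ are nondecreasing, and $b(y)>0$ for $y>0$.
\end{lemma}

\begin{proof}
Since $\ell/y$ decreases from $1$ toward $0$, we have $g'\ge0$ and $w-1<g<w$. Differentiation gives $(yg)'=2y^2/w$, that is,
\begin{equation}\label{eq:gprime}
 g'=\frac{2y}w-\frac gy .
\end{equation}
Also $yg=\int_0^y2t^2(1+t^2)^{-1/2}\,dt\ge2y^3/(3w)$. Hence $g'\le4y/(3w)=\frac43A'$.

Next, $(y+\ell)'=A/w$, $(A/y)'=-A/(wy^2)$ and $A/y^2=1/(w-1)$. Together with \eqref{eq:gprime} and $g>w-1$, these give
\[
 b'=\frac Aw\Big((n-1)\frac g{w-1}-2(n-2)\Big)>(3-n)\frac Aw .
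\]
The second claim in \eqref{eq:signs} follows, because
\[
 g'\le\frac{2y}w-\frac{w-1}y=\frac yw\cdot\frac{w+2}{w+1}\le\frac{w+1}w=\frac Aw .
\]

Lastly, the definitions yield
\begin{equation}\label{eq:bc}
 yb-c=2y(y+\ell)-nA^2 .
\end{equation}
Differentiating this identity gives
\[
 c'-yb'=b-2(y+\ell)+2(n-1)\frac{Ay}w=(n-1)A\Big(\frac{2y}w-\frac gy\Big)=(n-1)Ag' . \qedhere
\]
\end{proof}

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
For all $y,s\ge0$, the quantity
\[
 \Psi(y,s)=\big(b(y)-b(s)\big)y-\big(c(y)-c(s)\big)
 +(n-1)A(y)\big(g(y)-g(s)\big)-\tfrac34\big(g(y)-g(s)\big)^2
\]
is nonnegative.
\end{lemma}

\begin{proof}
Let $\theta=(n-1)A'-\frac32g'$. By \eqref{eq:signs} and $0\le A'\le1$, we have $\theta\ge(n-3)A'\ge n-3$. The formula for $c'$ gives
\[
 \partial_y\Psi(y,s)=b(y)-b(s)+\theta(y)\big(g(y)-g(s)\big)
 =\int_s^y\big(b'(t)+\theta(y)g'(t)\big)\,dt .
\]
The integrand is at least $b'-(3-n)g'>0$. So $\partial_y\Psi$ has the sign of $y-s$, and $\Psi(y,s)\ge\Psi(s,s)=0$.
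\end{proof}

Now let $v$ be a smooth positive function on an open set. Put
\begin{equation}\label{eq:field}
 z=|\nabla v|,\qquad y=z/v,\qquad X=v\,\big(2A(y)-g(y)\big)\nabla v .
\end{equation}
The field $X$ is smooth, also at critical points of $v$, because $A$ and $g$ are smooth functions of $y^2$. Where $z>0$, define
\[
 e=\nabla v/z,\qquad k=\Delta v-D^2v\,e\cdot e .
\]
The boundary of a superlevel set of $v$ has outward normal $-e$, and so its mean curvature is $H=-\Div e=-k/z$.

\begin{proposition}[Pointwise inequality]\label{prop:pointwise}
At every point where $z>0$, and for every $s\ge0$,
\begin{equation}\label{eq:pointwise}
 W(D^2v)+\Div X\ge g(s)\,vzH+b(s)\,vz-c(s)\,v^2 .
\end{equation}
When $n=3$, the inequality remains true with $|H|$ in place of $H$.
\end{proposition}

\begin{proof}
The functions $A,g,b,c$ are evaluated at $y$ when no argument is shown. We have $X=P(v,z)e$ with
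\[
 P=v^2(2y+yw+\ell),\qquad P_z=2vA,\qquad P_v=2v(y+\ell),\qquad P/z=v(2A-g).
\]
Since $e\cdot\nabla z=\Delta v-k$ and $\Div e=k/z$,
\[
 \Div X=zP_v+(\Delta v-k)P_z+kP/z=2v^2y(y+\ell)+2vA\,\Delta v-vgk .
\]
Let $M=D^2v+vAI$. Then $W(M)=W(D^2v)+2vA\,\Delta v+nv^2A^2$, and so \eqref{eq:bc} gives the identity
\begin{equation}\label{eq:identity}
 W(D^2v)+\Div X=W(M)-vgk+v^2(yb-c).
\end{equation}

The tangential trace of $M$ is $\kappa=k+(n-1)vA$. For any real number $\gamma$, Lemma~\ref{lem:matrix} implies
\begin{align*}
 W(M)+(\gamma-g)vk
 &\ge\tfrac13\kappa^2+(\gamma-g)v\kappa+(n-1)A(g-\gamma)v^2\\
 &\ge v^2\Big((n-1)A(g-\gamma)-\tfrac34(g-\gamma)^2\Big).
\end{align*}
Recall that $k=-zH$. Taking $\gamma=g(s)$, we see from \eqref{eq:identity} that the left side of \eqref{eq:pointwise} exceeds the right side by at least $v^2\Psi(y,s)$, which is nonnegative.

If $H$ is replaced by $-H$ in \eqref{eq:pointwise}, we take $\gamma=-g(s)$ instead. The excess is then at least
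\[
 v^2\Big(\Psi(y,s)+g(s)\big(2(n-1)A-3g\big)\Big).
\]
This too is nonnegative when $n=3$, since $g<A$.
\end{proof}

\section{Planar proof --- inequality in Theorem~\ref{thm:disk}}\label{sec:planar}

We integrate the pointwise inequality, choosing $s$ on each level set according to the volume it encloses. Only the first of the three steps below needs $n=2$. The other two are written so that they apply in Section~\ref{sec:three} as well.

By scaling we may suppose $R=1$, and we may suppose $m(\Omega)<\infty$. Let $u$ be the minimizer from Lemma~\ref{lem:minimizer}. Put $v=|u|$ and $T=\max v$. For $0<t<T$, the set $\Omega_t=\{v>t\}$ has compact closure in $\Omega$, and $v$ is smooth near that closure. Write $\Sigma_t=\{v=t\}$, and let $\omega$ be the area of the unit sphere. Define
\[
 \rho(t)=\Big(\frac{|\Omega_t|}{|\Omega|}\Big)^{1/n}\in(0,1),\qquad
 s(t)=\frac{2\rho(t)}{1-\rho(t)^2}.
\]
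Thus $\rho(t)$ is the radius of a ball with the volume of $\Omega_t$. The function $\rho$ is continuous and strictly decreasing, with $\rho(0+)=1$.

The regular values of $v$ form an open subset of $(0,T)$, which has full measure by Sard's theorem. By Lemma~\ref{lem:minimizer} and the coarea formula, almost every point of $\Omega$ lies on a regular level set. In what follows, $\varepsilon\in(0,T)$ is a regular value.

\subsubsection*{Length and total curvature of the level curves}

Suppose $n=2$. For a regular value $t$, the set $\Sigma_t$ consists of finitely many smooth Jordan curves. Call such a curve \emph{outer} if $\nabla v$ points into the bounded region that it encloses. Let $\Sigma_t^+$ be the union of the outer curves, and $L(t)$ its length.

The exterior boundary curve of each component of $\Omega_t$ is outer. So there is at least one outer curve, and the regions enclosed by the outer curves cover $\Omega_t$. Each outer curve has total curvature $2\pi$. Applying the isoperimetric inequality to each enclosed region and summing, we obtain
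\begin{equation}\label{eq:geometry}
 \int_{\Sigma_t^+}H\,dS\ge2\pi,\qquad L(t)\ge2\pi\rho(t).
\end{equation}

The union $O$ of the sets $\Sigma_t^+$ over all regular values is open, since the gradient flow carries a regular level set onto the nearby ones and takes outer curves to outer curves. At points of $O$ we use \eqref{eq:pointwise} with $s=s(v)$. At the remaining points we use it with $s=0$, which gives
\[
 W(D^2v)+\Div X\ge-c(0)v^2\ge-c(s(v))v^2 .
\]
Integrate over $\Omega_\varepsilon$, where all the coefficients are bounded. The coarea formula, \eqref{eq:geometry} and $g\ge0$ yield
\begin{equation}\label{eq:integrated}
\begin{aligned}
 \int_{\Omega_\varepsilon}\big(W(D^2v)+\Div X\big)\,dx
 \ge{}&\int_\varepsilon^Tt\Big((n-1)\,\omega\rho(t)^{n-2}g(s(t))+L(t)\,b(s(t))\Big)dt\\
 &-\int_{\Omega_\varepsilon}c(s(v))\,v^2\,dx .
\end{aligned}
\end{equation}

\subsubsection*{Cancellation of the main terms}

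For $0\le r<1$, let $y=2r/(1-r^2)$ and define
\[
 G(r)=\omega r^{n-1}(y+\ell).
\]
We have $r=y/A$ and $dy/dr=Aw$, and hence $d(y+\ell)/dr=A^2$. Also $(y+\ell)/r=A(A-g)$. The definitions \eqref{eq:functions} therefore give
\begin{equation}\label{eq:G}
 (n-1)\,\omega r^{n-2}g(y)+\omega r^{n-1}b(y)=2G(r),\qquad
 G'(r)=\omega r^{n-1}c(y).
\end{equation}

By the first identity, the first integral on the right of \eqref{eq:integrated} equals $\int_\varepsilon^T2t\,G(\rho(t))\,dt+D(\varepsilon)$, where
\[
 D(\varepsilon)=\int_\varepsilon^Tt\,b(s(t))\big(L(t)-\omega\rho(t)^{n-1}\big)\,dt\ge0 .
\]
The function $\rho(v(x))$ on $\Omega$ has the same distribution as $|x|$ on the unit ball. So the second identity in \eqref{eq:G} gives $\int_{\Omega_t}c(s(v))\,dx=G(\rho(t))$. Writing $v^2=\varepsilon^2+\int_\varepsilon^v2t\,dt$ and using Fubini's theorem, we find
\[
 \int_{\Omega_\varepsilon}c(s(v))\,v^2\,dx
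 =\varepsilon^2G(\rho(\varepsilon))+\int_\varepsilon^T2t\,G(\rho(t))\,dt .
\]
The two integrals of $2tG$ cancel in \eqref{eq:integrated}.

Since $2A-g\ge w\ge y$, we have $X\cdot e\ge z^2$. Hence $\int_{\Omega_\varepsilon}\Div X\,dx\le-\int_{\Sigma_\varepsilon}z^2\,dS$. Also $W(D^2v)=W(D^2u)$ on $\Omega_\varepsilon$. Altogether,
\begin{equation}\label{eq:epsilon}
 \int_\Omega W(D^2u)\,dx\ge\int_{\Sigma_\varepsilon}|\nabla u|^2\,dS+D(\varepsilon)-\varepsilon^2G(\rho(\varepsilon)).
\end{equation}

\subsubsection*{Passage to the boundary}

We let $\varepsilon\to0$ through regular values, and begin with the last term in \eqref{eq:epsilon}. Put $V(\varepsilon)=|\Omega\setminus\Omega_\varepsilon|$, which tends to zero. Then
\[
 G(\rho(\varepsilon))\le\frac{4\omega}{1-\rho(\varepsilon)}\le\frac{C}{V(\varepsilon)}
\]
with $C$ depending only on $n$. For small $\varepsilon$, the regular level sets below $\varepsilon$ have area at least $\omega/2$, by the isoperimetric inequality. The coarea formula and Cauchy--Schwarz then give
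\[
 \Big(\frac{\omega\varepsilon}2\Big)^2\le\Big(\int_{\Omega\setminus\Omega_\varepsilon}|\nabla u|\,dx\Big)^2
 \le V(\varepsilon)\int_{\Omega\setminus\Omega_\varepsilon}|\nabla u|^2\,dx .
\]
Thus $\varepsilon^2/V(\varepsilon)\to0$, and so $\varepsilon^2G(\rho(\varepsilon))\to0$.

Next, let $N$ be a smooth vector field on $\R^n$ with $|N|\le1$. Since $|\nabla u|^2\in W^{1,1}(\Omega)$, the divergence theorem gives
\[
 \int_{\Sigma_\varepsilon}|\nabla u|^2\,dS
 \ge\int_{\Omega_\varepsilon}\Div\big(|\nabla u|^2N\big)\,dx
 \longrightarrow\int_{\partial\Omega}|\nabla u|^2\,N\cdot\nu\,dS .
\]
We may choose $N$ to approximate $\nu$ in measure on $\partial\Omega$. Hence the lower limit of the left side is at least $\int_{\partial\Omega}u_\nu^2\,dS$. Inequality \eqref{eq:epsilon} becomes
\begin{equation}\label{eq:final}
 \int_\Omega W(D^2u)\,dx\ge\int_{\partial\Omega}u_\nu^2\,dS+D(0+).
\end{equation}
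Therefore $m(\Omega)\ge1$, which is the inequality in \eqref{eq:goal}.
\qed

\section{Three dimensional proof --- inequality in Theorem~\ref{thm:ball}}\label{sec:three}

The total curvature bound is now supplied by the volumetric Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri~\cite{AFM}. It states that if $U\subset\R^3$ is a bounded open set with smooth boundary, and $U$ has the volume of a ball of radius $\rho$, then
\begin{equation}\label{eq:minkowski}
 \int_{\partial U}|H|\,dS\ge8\pi\rho .
\end{equation}
No convexity is assumed. (The case of a connected boundary implies the general one, by filling cavities and summing over components.)

Keep the notation of Section~\ref{sec:planar}, except that $L(t)$ now denotes the area of the whole level set $\Sigma_t$. The isoperimetric inequality gives $L(t)\ge4\pi\rho(t)^2$. Apply the $|H|$ version of Proposition~\ref{prop:pointwise} with $s=s(v)$ at almost every point of $\Omega_\varepsilon$. The coarea formula and \eqref{eq:minkowski} with $U=\Omega_t$ give \eqref{eq:integrated} for $n=3$. The remaining two steps of Section~\ref{sec:planar} lead to \eqref{eq:final} as before.
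\qed

\paragraph{Remark (dimensions four and higher).}
The multiplier $b$ of the isoperimetric inequality has to be nonnegative. Formula \eqref{eq:functions} shows that $b(y)/y\to3-n$ as $y\to\infty$, and so this requirement fails when $n\ge4$.

\section{Equality cases: disks and balls}\label{sec:equality}

Suppose $R=1$ and $m(\Omega)=1$. Then $D(0+)=0$ by \eqref{eq:final}. Since $b(s(t))>0$, we deduce that $L(t)=\omega\rho(t)^{n-1}$ for almost every $t\in(0,T)$. Fix a regular value $t$ with this property.

When $n=3$, the equality case of the isoperimetric inequality shows that $\Omega_t$ is a ball. When $n=2$, let $a_1,\dots,a_J$ be the areas enclosed by the outer curves. Equality must hold throughout the chain
\[
 L(t)\ge\sum_j\sqrt{4\pi a_j}\ge\Big(4\pi\sum_ja_j\Big)^{1/2}\ge\sqrt{4\pi|\Omega_t|}.
\]
Thus $J=1$, the outer curve is a circle, and $\Omega_t$ fills the enclosed disk up to a null set.

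In either dimension, let such values $t$ decrease to zero. The corresponding balls are nested, and their union is a ball that agrees with $\{u\ne0\}$, and hence with $\Omega$, up to a null set. A Lipschitz domain is the interior of its closure, and so $\Omega$ equals that ball. This finishes the proof of \eqref{eq:goal}.

For the ball itself, $\lambda/R\le\lambda\,m(\Omega^*)\le\mu_\sigma(\Omega^*)\le\lambda/R$ by Section~\ref{sec:reduction}. Theorems~\ref{thm:disk} and~\ref{thm:ball} are proved.
\qed

\section{Convex domains --- proofs of Corollary~\ref{cor:convex} and Proposition~\ref{prop:square}}\label{sec:convex}

On a disk the curvature is $1/R$, and so \eqref{eq:reilly} shows that $\mu_\sigma(\Omega^*)-\sigma/R$ does not depend on $\sigma$. Hence the formula $\mu_\sigma(\Omega^*)=(1+\sigma)/R$ extends to all $\sigma\in(-1,1]$.

\subsubsection*{The lower bound}

We use two facts about a bounded convex domain \cite[Chapter~3]{Grisvard}. The Dirichlet problem for the Laplacian with $L^2$ data has a solution in $H^2\cap H_0^1$, and every function $u$ in that space satisfies $\int|D^2u|^2\le\int(\Delta u)^2$.

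The second fact gives $E_{2/3}\le E_1$. Therefore $\mu_1(\Omega)\ge\mu_{2/3}(\Omega)\ge5/(3R)$, by Theorem~\ref{thm:disk}.

Given a harmonic function $h\in C^2(\overline\Omega)$, solve $\Delta u=h$ with $u\in H^2\cap H_0^1$. By Green's formula and the bound just proved,
\[
 \|h\|_{L^2(\Omega)}^2=\int_{\partial\Omega}h\,u_\nu\,dS
 \le\sqrt{3R/5}\;\|h\|_{L^2(\partial\Omega)}\,\|h\|_{L^2(\Omega)} .
\]
This proves Corollary~\ref{cor:convex}.
\qed

\subsubsection*{The square}

Take $\Omega=(-1,1)^2$, so that $R=2/\sqrt\pi$, and let
\[
 u(x)=(1-x_1^2)(1-x_2^2)(5+x_1^2+x_2^2).
\]
Integration by parts gives $\int u_{11}u_{22}\,dx=\int u_{12}^2\,dx$, which means that $E_\sigma(u)$ is the same for all $\sigma$. Integrating the polynomials, we find
\[
 E_\sigma(u)=\frac{1766528}{1575},\qquad
 \int_{\partial\Omega}u_\nu^2\,dS=\frac{203008}{315}.
\]
Consequently
\[
 R\,\mu_\sigma(\Omega)\le\frac2{\sqrt\pi}\cdot\frac{13801}{7930}<1.964 .
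\]
Since $R\,\mu_\sigma(\Omega^*)=1+\sigma$, Proposition~\ref{prop:square} follows.
\qed

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{AG} P. R. S. Antunes and F. Gazzola, \emph{Convex shape optimization for the least biharmonic Steklov eigenvalue}, ESAIM Control Optim. Calc. Var. 19 (2013), 385--403.

\bibitem{BD} D. Bucur and D. Daners, \emph{An alternative approach to the Faber--Krahn inequality for Robin problems}, Calc. Var. Partial Differential Equations 37 (2010), 75--86.

\bibitem{BFG} D. Bucur, A. Ferrero and F. Gazzola, \emph{On the first eigenvalue of a fourth order Steklov problem}, Calc. Var. Partial Differential Equations 35 (2009), 103--131.

\bibitem{BG} D. Bucur and F. Gazzola, \emph{The first biharmonic Steklov eigenvalue: positivity preserving and shape optimization}, Milan J. Math. 79 (2011), 247--258.

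\bibitem{BK} D. Buoso and J. B. Kennedy, \emph{The Bilaplacian with Robin boundary conditions}, SIAM J. Math. Anal. 54 (2022), 36--78.

\bibitem{DSZ} G. Dai, Y. Sun and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions six and higher}, arXiv:2612.19965.

\bibitem{FGW} A. Ferrero, F. Gazzola and T. Weth, \emph{On a fourth order Steklov eigenvalue problem}, Analysis 25 (2005), 315--332.

\bibitem{FL} A. Ferrero and P. D. Lamberti, \emph{Spectral stability for a class of fourth order Steklov problems under domain perturbations}, Calc. Var. Partial Differential Equations 58 (2019), Paper 33.

\bibitem{Fichera} G. Fichera, \emph{Su un principio di dualit\`a per talune formole di maggiorazione relative alle equazioni differenziali}, Atti Accad. Naz. Lincei Rend. 19 (1955), 411--418.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

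\bibitem{HS} J. G. Hoskins and S. Steinerberger, \emph{Towards optimal gradient bounds for the torsion function in the plane}, J. Geom. Anal. 31 (2021), 7812--7841.

\bibitem{Kuttler} J. R. Kuttler, \emph{Remarks on a Stekloff eigenvalue problem}, SIAM J. Numer. Anal. 9 (1972), 1--5.

\bibitem{LP} P. D. Lamberti and L. Provenzano, \emph{On the explicit representation of the trace space $H^{3/2}$ and of the solutions to biharmonic Dirichlet problems on Lipschitz domains via multi-parameter Steklov problems}, Rev. Mat. Complut. 35 (2022), 53--88.

\bibitem{Lotoreichik} V. Lotoreichik, \emph{An isoperimetric inequality for the perturbed Robin bi-Laplacian in a planar exterior domain}, arXiv:2206.11537.

\bibitem{Mortazavi} H. Mortazavi, \emph{Sharp Saint-Venant inequalities for clamped plates under tension and compression}, arXiv:2612.50271.

\bibitem{Payne} L. E. Payne, \emph{Some isoperimetric inequalities for harmonic functions}, SIAM J. Math. Anal. 1 (1970), 354--359.

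\bibitem{Smith} J. Smith, \emph{The coupled equation approach to the numerical solution of the biharmonic equation by finite differences, I and II}, SIAM J. Numer. Anal. 5 (1968), 323--339, and 7 (1970), 104--111.

\bibitem{Suragan} D. Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, arXiv:2611.11250.

\bibitem{Talenti76} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Talenti81} G. Talenti, \emph{Some estimates of solutions to Monge--Amp\`ere type equations in dimension two}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 183--230.

\bibitem{TangZhang} Tang and Zhang, \emph{Proof of the planar P\'olya--Szeg\H{o} buckling conjecture}, preprint, 2026, as cited in \cite{Suragan,Mortazavi}.

\end{thebibliography}

\end{document}
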